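\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bigO}{\mathcal{O}}

\title{A short proof of the nuclear-norm bound\\ for the indefinite Nystr\"om method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a symmetric, possibly indefinite matrix $A$ and a matrix
$C\in\R^{n\times r}$, the indefinite Nystr\"om method of Chen, Nakatsukasa,
Narendran, and Park returns $C\widehat MC^\top$, where $\widehat M$ minimizes
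$\|X(A-CMC^\top)X^\top\|_F$ for a random sketch $X$. Their main theorems, for
Gaussian sketches and for leverage score sampling (LSS), bound the nuclear-norm
error by $\bigO(\sqrt r)$ times the error of the unsketched solution. We prove
both theorems by one argument of a few lines. It rests on the inequality
$\E\|XBX^\top\|_*\le\|B\|_*$, which holds for every sketch that does not increase
squared lengths on average. No fourth moments, concentration inequalities, or
decoupling are needed. The resulting bound is also stronger: the factor $\sqrt r$
disappears, and the error is compared directly with $\min_M\|A-CMC^\top\|_*$.
\end{abstract}

\section{Introduction}
Low-rank approximations that preserve symmetry are a basic tool for computing
with large kernel matrices. Let $A\in\R^{n\times n}$ be symmetric and let
$C=A(:,I)$ consist of $r$ of its columns. The Nystr\"om method takes
$A\approx CMC^\top$ with $M=A(I,I)^\dagger$. For a well-chosen $I$ this works when
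$A$ is positive semidefinite, but for indefinite $A$ the error can be arbitrarily
large \cite{NP}.

A safe choice of middle matrix is
\[
  M^*:=\argmin_{M\in\R^{r\times r}}\|A-CMC^\top\|_F ,
\]
but computing it involves every entry of $A$. Chen, Nakatsukasa, Narendran, and
Park \cite{CNNP} draw a random sketch $X\in\R^{t\times n}$ and use instead
\begin{equation}\label{eq:sketched}
  \widehat M:=\argmin_{M\in\R^{r\times r}}\|X(A-CMC^\top)X^\top\|_F .
\end{equation}
When $X$ samples rows, this requires only $C$ and $t^2$ further entries of $A$.

Their main results \cite[Thms.~4.5 and~4.9]{CNNP} are as follows. Let $X$ be a
Gaussian sketch with $t=\bigO(r)$ or an LSS sketch with $t=\bigO(r\log r)$, and
assume that $X$ is a $(1\pm\epsilon)$ subspace embedding for $\range(C)$ with
probability at least $1-\delta$. Then for every $\Delta>\kappa$,
\begin{equation}\label{eq:old}
  \mathbb P\left(\|A-C\widehat MC^\top\|_*\le
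  \Bigl(1+\frac{\Delta}{(1-\epsilon)^2}\Bigr)\|A-CM^*C^\top\|_*\right)
  \ge 1-\frac{\kappa}{\Delta}-\delta .
\end{equation}
Here $\kappa=c_1(r,t)\sqrt r$ in the Gaussian case and $\kappa=c_4(r,t)\sqrt r$
for LSS. The order-one quantities $c_1$ and $c_4$ are recalled in
Sections~\ref{sec:gauss} and~\ref{sec:lss}.

The proofs in \cite{CNNP} start from the normal equations of \eqref{eq:sketched}.
These lead to the matrix $U^\top X^\top XBX^\top XU$, where $U$ is an orthonormal
basis of $\range(C)$ and $B$ is the unsketched residual. This matrix has degree
four in $X$, and each sketch gets its own estimate. For LSS the estimate combines
matrix Bernstein and moment inequalities, a bound for two independent sketches,
and decoupling by a random partition. In both cases a passage through the
Frobenius norm costs $\sqrt r$.

In this work we keep the pseudoinverse $(XU)^\dagger$ in one piece and bound it by
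the embedding hypothesis. What remains is $XBX^\top$, which is only quadratic in
$X$. We split $B$ into rank-one terms, and then it is enough to know
$\E\|Xv\|_2^2$ for a single vector $v$.

\subsection{Related work}
The estimator \eqref{eq:sketched} was studied earlier by Wang, Zhang, and Zhang
\cite{WZZ}, who proved Frobenius-norm bounds with sketch sizes that grow like
$\sqrt n$. Nakatsukasa and Park \cite{NP} obtained nuclear-norm bounds for a
different Nystr\"om variant for indefinite matrices. The closest work is
\cite{CNNP} (see also the survey \cite[\S12.7]{EKN}), and we know of no other
proof of \eqref{eq:old}. The algebraic identity \eqref{eq:identity} below appears,
for $M=M^*$, in the proof of \cite[Thm.~4.1]{CNNP}, where $X$ is then bounded by
its spectral norm.

Combining a lower bound on a subspace with Markov's inequality for the optimal
residual is a familiar pattern in sketched least squares. Our two hypotheses are
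essentially those that Cama\~no, Epperly, Meyer, and Tropp \cite{CEMT} isolated
under the name \emph{oblivious subspace injection}, except that we do not need
obliviousness. They apply them to regression and to several low-rank
approximations, including the positive semidefinite Nystr\"om method.
Lemma~\ref{lem:key} is a form of the contractivity of the trace norm under quantum
operations; compare \cite[Thm.~9.2]{NC}. We claim no novelty for these
ingredients. Our observation is that together they prove \eqref{eq:old}.

\subsection{List of contributions}
\begin{enumerate}
\item \emph{General bound.} Theorem~\ref{thm:main} shows, under two weak
conditions on $X$, that
\[
  \|A-C\widehat MC^\top\|_*\le\Bigl(1+\frac{\Delta}{1-\epsilon}\Bigr)
  \min_M\|A-CMC^\top\|_*
\]
with probability at least $1-1/\Delta-\delta$. The whole proof consists of
formula \eqref{eq:What} and Section~\ref{sec:general}.
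\item \emph{Gaussian sketch and LSS.} Corollaries~\ref{cor:gauss}
and~\ref{cor:lss} deduce both cases of \eqref{eq:old}, for the same sketch sizes
and with $\kappa$ improved to $1$.
\item \emph{Oversampling.} As a supplement, Proposition~\ref{prop:over} uses the
same splitting to bound the ratio of the errors of $\widehat M$ and $M^*$ by
$1+\bigO(\sqrt{r/t})$.
\end{enumerate}

\subsection{Notation}
We write $\|\cdot\|_2$, $\|\cdot\|_F$, and $\|\cdot\|_*$ for the spectral (or
Euclidean), Frobenius, and nuclear norms, and $\dagger$ for the pseudoinverse.
Besides the triangle inequality, we use two properties of the nuclear norm:
\[
  \|xy^\top\|_*=\|x\|_2\|y\|_2,\qquad \|FBH\|_*\le\|F\|_2\|B\|_*\|H\|_2 .
\]
The matrices $A$ and $C$ are fixed, and $C$ need not consist of columns of $A$.
The columns of $U\in\R^{n\times r}$ are an orthonormal basis of $\range(C)$. Only
this range matters, so if $C$ is rank deficient we let $r$ denote its rank.
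Finally, $\sigma_{\min}(Y):=\min_{\|y\|_2=1}\|Yy\|_2$.

\section{Preliminaries}
\subsection{Sketching and subspace embedding}
Fix $0\le\epsilon<1$. A matrix $X$ is a \emph{$(1\pm\epsilon)$ subspace embedding}
for $\range(C)$ if
\[
  (1-\epsilon)\|y\|_2^2\le\|XUy\|_2^2\le(1+\epsilon)\|y\|_2^2
  \qquad\text{for all }y\in\R^r .
\]
We need only the left inequality. Our conditions on the random matrix $X$ are
\begin{align}
  &\E\|Xv\|_2^2\le\|v\|_2^2\quad\text{for every fixed }v\in\R^n,
     \tag{S1}\label{S1}\\
  &\sigma_{\min}(XU)^2\ge1-\epsilon\quad\text{with probability at least }1-\delta.
     \tag{S2}\label{S2}
\end{align}
Thus \eqref{S2} is part of the hypothesis of \eqref{eq:old}.

\subsection{Solution of the two-sided least-squares problem}
The matrices of the form $CMC^\top$ are exactly those of the form $UWU^\top$.
Hence $C\widehat MC^\top=U\widehat WU^\top$, where $\widehat W$ minimizes
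$\|XAX^\top-YWY^\top\|_F$ and $Y:=XU$. The normal equations are
$Y^\top(XAX^\top-Y\widehat WY^\top)Y=0$. If $Y$ has full column rank, they have
the unique solution
\begin{equation}\label{eq:What}
  \widehat W=Y^\dagger XAX^\top(Y^\dagger)^\top,\qquad
  Y^\dagger=(Y^\top Y)^{-1}Y^\top .
\end{equation}

\section{Accuracy of the indefinite Nystr\"om method}
We first prove the bound for a general sketch, and then check \eqref{S1} for the
two sketches of \cite{CNNP}.

\subsection{A general bound for the sketched solution}\label{sec:general}

\begin{lemma}\label{lem:key}
If $X$ satisfies \eqref{S1}, then $\E\|XBX^\top\|_*\le\|B\|_*$ for every fixed
$B\in\R^{n\times n}$.
\end{lemma}

\begin{proof}
Let $B=\sum_i\sigma_iu_iv_i^\top$ be a singular value decomposition. By the
triangle inequality, and then Cauchy--Schwarz and \eqref{S1},
\[
  \E\|XBX^\top\|_*\le\sum_i\sigma_i\,\E\bigl[\|Xu_i\|_2\|Xv_i\|_2\bigr]
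  \le\sum_i\sigma_i=\|B\|_* . \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $A\in\R^{n\times n}$ be symmetric, and let $X$ satisfy \eqref{S1} and
\eqref{S2}. For every $\Delta>0$, with probability at least $1-1/\Delta-\delta$,
\begin{equation}\label{eq:main}
  \|A-C\widehat MC^\top\|_*\le\Bigl(1+\frac{\Delta}{1-\epsilon}\Bigr)
  \min_M\|A-CMC^\top\|_* .
\end{equation}
\end{theorem}

\begin{proof}
Fix an $M$ that attains the minimum. Write $CMC^\top=UWU^\top$ and set
$B:=A-UWU^\top$, which does not depend on $X$. By Lemma~\ref{lem:key}, Markov's
inequality, and \eqref{S2}, with probability at least $1-1/\Delta-\delta$ we have
both
\[
  \|XBX^\top\|_*\le\Delta\|B\|_*
  \qquad\text{and}\qquad \sigma_{\min}(Y)^2\ge1-\epsilon .
\]
On this event $Y^\dagger XU=I_r$ and $\|Y^\dagger\|_2^2\le1/(1-\epsilon)$.
Substituting $A=UWU^\top+B$ in \eqref{eq:What} gives
\begin{equation}\label{eq:identity}
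  \widehat W-W=Y^\dagger XBX^\top(Y^\dagger)^\top .
\end{equation}
Since $A-C\widehat MC^\top=B-U(\widehat W-W)U^\top$, we conclude that
\[
  \|A-C\widehat MC^\top\|_*\le\|B\|_*+\|Y^\dagger\|_2^2\,\|XBX^\top\|_*
  \le\Bigl(1+\frac{\Delta}{1-\epsilon}\Bigr)\|B\|_* . \qedhere
\]
\end{proof}

The minimum in \eqref{eq:main} is at most $\|A-CM^*C^\top\|_*$, and
$(1-\epsilon)^{-1}\le(1-\epsilon)^{-2}$. Therefore \emph{Theorem~\ref{thm:main}
implies \eqref{eq:old} for every $\kappa\ge1$.}

\subsection{Gaussian sketch}\label{sec:gauss}
Let $G\in\R^{t\times n}$ have independent $\mathcal N(0,1/t)$ entries. The
constant in \cite[Thm.~4.5]{CNNP} is
\[
  c_1(r,t)=\bigl(1+\sqrt{r/t}\bigr)^2\bigl(1+\sqrt{2/r}\bigr)^{1/2}
  \bigl(1+2/t\bigr)^{1/2}.
\]

\begin{corollary}\label{cor:gauss}
Suppose that $G$ is a $(1\pm\epsilon)$ subspace embedding for $\range(C)$ with
probability at least $1-\delta$. Then Theorem~\ref{thm:main} applies to $X=G$. In
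particular, \eqref{eq:old} holds with $\kappa=c_1(r,t)\sqrt r$.
\end{corollary}

\begin{proof}
Each of the $t$ entries of $Gv$ has mean zero and variance $\|v\|_2^2/t$, which
gives \eqref{S1}. Condition \eqref{S2} is assumed, and $c_1(r,t)\sqrt r\ge1$.
\end{proof}

\subsection{Leverage score sampling}\label{sec:lss}
Let $p_j:=\|U^\top e_j\|_2^2/r$ be the normalized leverage scores, where $e_j$ is
the $j$th coordinate vector. The LSS matrix $S\in\R^{t\times n}$ has independent
rows, each equal to $e_j^\top/\sqrt{tp_j}$ with probability $p_j$. The constant in
\cite[Thm.~4.9]{CNNP} is
\[
  c_4(r,t)=\frac{\sqrt r}{t}+\frac{t-1}{t}
  \bigl(c_3(r,\lfloor t/2\rfloor)\,c_3(r,\lceil t/2\rceil)\bigr)^{1/4}.
\]
Here $c_3$ is defined as $1$ plus a sum of nonnegative terms, so $c_3\ge1$ and
$c_4\ge1$.

\begin{corollary}\label{cor:lss}
Suppose that $S$ is a $(1\pm\epsilon)$ subspace embedding for $\range(C)$ with
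probability at least $1-\delta$. Then Theorem~\ref{thm:main} applies to $X=S$. In
particular, \eqref{eq:old} holds with $\kappa=c_4(r,t)\sqrt r$.
\end{corollary}

\begin{proof}
We have $\E\|Sv\|_2^2=t\sum_{j:\,p_j>0}p_jv_j^2/(tp_j)\le\|v\|_2^2$, which is
\eqref{S1}. Condition \eqref{S2} is assumed, and $c_4(r,t)\sqrt r\ge1$.
\end{proof}

This completes the proof of both theorems of \cite{CNNP}.

\begin{remark}[Sketch sizes]\label{rem:sizes}
As in \cite{CNNP}, the embedding property is a hypothesis above. Two standard
estimates turn \eqref{S2} into explicit values of $t$.

For $t\ge r$ and $s>0$, the Gaussian matrix $GU$ satisfies
$\mathbb P(\sigma_{\min}(GU)\le1-\sqrt{r/t}-s)\le e^{-ts^2/2}$
\cite[Thm.~II.13]{DS}. Hence $t\ge4(\sqrt r+\sqrt{2\log(1/\delta)})^2$ gives
\eqref{S2} with $\epsilon=3/4$, and the factor in \eqref{eq:main} is $1+4\Delta$.

For LSS, $U^\top S^\top SU$ has mean $I_r$ and is a sum of $t$ independent
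positive semidefinite matrices of norm $r/t$. The matrix Chernoff bound
\cite[Thm.~1.1 and Rem.~5.3]{Tropp} gives
$\mathbb P(\sigma_{\min}(SU)^2\le1-\epsilon)\le re^{-\epsilon^2t/(2r)}$. Hence
$t\ge8r\log(r/\delta)$ gives \eqref{S2} with $\epsilon=1/2$, and the factor is
$1+2\Delta$.
\end{remark}

\section{Effect of oversampling}
This section is not needed for the results above. The experiments in \cite{CNNP}
show the error of $\widehat M$ approaching that of $M^*$ as $t/r$ grows, whereas
the factors in \eqref{eq:old} and \eqref{eq:main} exceed $2$ whenever the bounds
are not vacuous. The rank-one splitting also explains this behavior. We add one
ingredient, the usual variance computation for approximate matrix multiplication
\cite{DKM,Sarlos}.

\begin{proposition}\label{prop:over}
Let $A$ be symmetric, let $X=G$ or $X=S$ satisfy \eqref{S2}, and set
$\eta:=\sqrt{r/t}/(1-\epsilon)$. For every $\Delta>0$, with probability at least
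$1-1/\Delta-\delta$,
\[
  \|A-C\widehat MC^\top\|_*\le\bigl(1+\Delta(\eta+\eta^2)\bigr)\|A-CM^*C^\top\|_* .
\]
\end{proposition}

\begin{proof}
Let $w$ be fixed with $U^\top w=0$. The vector $U^\top X^\top Xw$ is the average of
$t$ independent copies of $\xi:=(U^\top x)(x^\top w)$, where $x^\top/\sqrt t$ is a
row of $X$. For both sketches $\E\xi=U^\top w=0$; for LSS, note that the rows of
$U$ with $p_j=0$ vanish. Also $\E\|\xi\|_2^2\le r\|w\|_2^2$, because $U^\top x$ and
$x^\top w$ are independent in the Gaussian case, and $\|U^\top x\|_2^2=r$ for LSS.
Thus
\begin{equation}\label{eq:variance}
  \E\|U^\top X^\top Xw\|_2^2\le(r/t)\|w\|_2^2 .
\end{equation}

Taking $X=I_n$ in \eqref{eq:What} shows that $CM^*C^\top=UWU^\top$ with
$W=U^\top AU$. So $B:=A-UWU^\top$ is symmetric and $U^\top BU=0$. Take a spectral
decomposition $B=\sum_i\lambda_iv_iv_i^\top$ and write $v_i=Ua_i+w_i$ with
$U^\top w_i=0$. Then $\|a_i\|_2^2+\|w_i\|_2^2=1$ and
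$\sum_i\lambda_ia_ia_i^\top=U^\top BU=0$.

Let $\mathcal E$ be the event in \eqref{S2}. Put $z_i:=Y^\dagger Xw_i$ on
$\mathcal E$ and $z_i:=0$ otherwise. On $\mathcal E$ we have
$z_i=(Y^\top Y)^{-1}U^\top X^\top Xw_i$, so \eqref{eq:variance} gives
$\E\|z_i\|_2^2\le\eta^2\|w_i\|_2^2$. Moreover $Y^\dagger Xv_i=a_i+z_i$ on
$\mathcal E$. Identity \eqref{eq:identity}, which is valid for any $W$ and its
residual $B$, therefore shows that on $\mathcal E$ the matrix $\widehat W-W$ equals
\[
  Z:=\sum_i\lambda_i\bigl(a_iz_i^\top+z_ia_i^\top+z_iz_i^\top\bigr).
\]
Since $2\|a_i\|_2\|w_i\|_2\le1$,
\[
  \E\|Z\|_*\le\sum_i|\lambda_i|
  \bigl(2\eta\|a_i\|_2\|w_i\|_2+\eta^2\|w_i\|_2^2\bigr)\le(\eta+\eta^2)\|B\|_* .
\]
On $\mathcal E$ we have $\|A-C\widehat MC^\top\|_*\le\|B\|_*+\|Z\|_*$. Markov's
inequality for $\|Z\|_*$ and a union bound finish the proof.
\end{proof}

Together with Remark~\ref{rem:sizes}, this gives a factor $1+\gamma$, for
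$0<\gamma\le1$ and any fixed success probability below one, from
$t=\bigO(r/\gamma^2)$ Gaussian rows or $t=\bigO(r\log r+r/\gamma^2)$ leverage score
samples.

\section{The use of AI assistance}
The proofs and the text of this paper were produced by an AI model, Claude. They
have not been formally verified, and no numerical experiments were run.

\end{document}
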